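\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newcommand{\vars}[1]{\textnormal{vars}(#1)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dbar}{\overline{\mathcal{D}}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{simulation}{Simulation}

\begin{document}

\title{A short proof of the simulation of structured $d$-DNNFs by SDDs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structured $d$-DNNFs and SDDs are circuit classes from knowledge compilation whose conjunctions split the variables along a vtree. Bollig and Farenholtz proved that a Boolean function has an SDD of size $\mathcal{O}(N^2)$ whenever the function and its complement have structured $d$-DNNFs of total size $N$ over a common vtree. We give a short, self-contained proof. It rests on one observation: if a family of conjunctions is a partition, then fixing the variables on one side leaves a partition of the other side. No certificates, pruned circuits or smoothing are needed. The resulting SDD has $\mathcal{O}(N)$ gates and $\mathcal{O}(N^2)$ wires.
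\end{abstract}

\section{Introduction}\label{sec1}

In knowledge compilation a propositional theory is translated into a representation on which queries can be answered efficiently. The available languages are compared by the operations they support and by the cost of translating one into another (see, e.g., \cite{DM02}). This paper is about one such translation.

\paragraph{Representation languages}
A DNNF is a circuit with negations only at the inputs in which the two children of a conjunction have no variable in common \cite{Dar01}. It is a $d$-DNNF if no input satisfies two children of the same disjunction. It is structured if all conjunctions split their variables according to one binary tree, called a vtree \cite{PD08}. Darwiche's sentential decision diagrams, or SDDs, are structured $d$-DNNFs in which every disjunction is a complete case distinction on the variables to the left of some vtree node \cite{Dar11}. Because of this completeness SDDs are easy to negate. Formal definitions follow in Section~\ref{sec2}.

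\paragraph{Contribution and related work}
Beame and Liew asked whether structured $d$-DNNFs are more succinct than SDDs \cite{BL15}. Bollig and Farenholtz showed that negation is the only obstacle: if $f$ and $\overline f$ have $d$-DNNFs of total size $N$ that respect the same vtree, then $f$ has an SDD of size $\mathcal{O}(N^2)$ w.r.t.\ a vtree with auxiliary variables \cite[Theorem~1]{BF21}. This extends a result of Bollig and Buttkus on unambiguous nondeterministic OBDDs \cite{BB19}. Vinall-Smeeth later separated structured $d$-DNNFs from SDDs quasipolynomially \cite{Vin24}, so the assumption on $\overline f$ cannot be dropped.

The difficulty in the theorem is to extend the function of a gate to a complete case distinction. The proof in \cite{BF21}, the only one we are aware of, does this globally. The circuits are first made smooth and brought into a normal form. For each gate, a certificate through that gate is used to fix all variables outside its vtree node. Both circuits are pruned under this restriction, and the uniqueness of certificates shows that certain surviving gates are disjoint. That last argument generalizes one of Beame and Liew \cite{BL15}.

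We replace all of this by a local step. The two output gates form a partition at the root of the vtree, and substituting an assignment into one identity passes a partition from a node to its children (Proposition~\ref{prop:slice}). The step applies to circuits that are not smooth, and the only preprocessing is the removal of constants.

The auxiliary leaves and the two ways of writing a gate as an SDD, formulas \eqref{eq:and} and \eqref{eq:or} below, are taken from \cite{BF21} and go back to \cite{BB19}. Reading conjunctions as combinatorial rectangles is also standard (see, e.g., \cite{BCMS16}). Our contribution is the local way of obtaining the partitions and the short verification that it allows. Sharing conjunctions also lowers the number of gates, which is the size measure of \cite{BF21}, from quadratic to linear. The number of wires remains quadratic.

\paragraph{Organization of the paper}
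Section~\ref{sec2} gives the definitions and two observations on partitions. Section~\ref{sec3} describes the simulation and proves the theorem. No result from the literature is used in the proof.

\section{Preliminaries}\label{sec2}

Boolean functions take their values in $\{0,1\}$, and sums of functions are taken over the integers. A gate and the function it computes are denoted by the same letter.

\subsection{Structured circuits and SDDs}

Our circuits consist of $\wedge$-gates with two children, $\vee$-gates with any number of children, and input gates labeled by literals or by the constants $\bot=0$ and $\top=1$. The \emph{size} $|C|$ of a circuit $C$ is its number of gates, inputs included. A \emph{vtree} is a rooted tree in which every inner node $v$ has a left child $v_\ell$ and a right child $v_r$, and whose leaves are labeled by distinct variables. The subtree of $T$ with root $v$ is written $T_v$. For a gate or a vtree node $u$, the set of variables occurring at or below $u$ is written $\vars{u}$.

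\begin{definition}
A circuit is a \emph{$d$-DNNF respecting the vtree $T$} if
\begin{itemize}
\item every $\vee$-gate is the sum of its children (\emph{determinism}), and
\item every $\wedge$-gate \emph{respects} some inner node $v$ of $T$, that is, one child has its variables in $\vars{v_\ell}$ and the other has its variables in $\vars{v_r}$.
\end{itemize}
\end{definition}

This definition does not depend on the order of the children in $T$. It therefore covers two circuits whose vtrees agree only after the normalization used in \cite{BF21}, which merely swaps children.

\begin{definition}
Satisfiable functions with sum $1$ form a \emph{partition}. An \emph{SDD respecting $T$} is a constant, a literal of a variable of $T$, or a circuit
\[
(p_1\wedge s_1)\vee\dots\vee(p_k\wedge s_k)
\]
such that, for some inner node $v$ of $T$, the \emph{primes} $p_i$ are SDDs respecting $T_{v_\ell}$ whose functions form a partition, and the \emph{subs} $s_i$ are SDDs respecting $T_{v_r}$.
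\end{definition}

An SDD that respects a subtree of $T$ also respects $T$.

\subsection{Partitions of gates}

From now on $\D$ and $\Dbar$ are $d$-DNNFs for $f$ and $\overline f$ that respect the same vtree $T$, and $N=|\D|+|\Dbar|$. Constants are SDDs, so we may assume that $f$ is not constant. We remove all constants from the two circuits by the usual rules such as $g\wedge\top=g$ and $g\wedge\bot=\bot$. This adds no gates, keeps the function of each remaining gate, and can only shrink the sets $\vars{g}$. Hence the circuits are still $d$-DNNFs respecting $T$, and each of their gates mentions a variable. Let $G$ consist of these gates and one extra gate $\top$.

\begin{definition}
Let $v$ be a node of $T$. A \emph{$v$-partition} is a set $P\subseteq G$ of satisfiable gates, all with their variables in $\vars{v}$, such that $\sum_{g\in P}g=1$.
\end{definition}

For example, the output gates of $\D$ and $\Dbar$ form a $v$-partition for the root $v$ of $T$. If a list of satisfiable gates has sum $1$, then no gate occurs in it twice, so we need not distinguish such lists from sets.

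\begin{proposition}\label{prop:refine}
For every $v$-partition $P$ there is a $v$-partition $Q$ without $\vee$-gates such that each $\vee$-gate of $P$ is a sum of members of $Q$ and all other gates of $P$ belong to $Q$.
\end{proposition}

\begin{proof}
As long as there is an $\vee$-gate in the partition, replace it by its satisfiable children. By determinism they have the same sum as the gate they replace. The process ends because the circuits are acyclic.
\end{proof}

\begin{proposition}\label{prop:slice}
Let $v$ be an inner node and $Q$ a $v$-partition without $\vee$-gates. Then every $g\in Q$ can be written as $g_\ell\wedge g_r$, where $g_\ell$ lies in a $v_\ell$-partition and $g_r$ lies in a $v_r$-partition.
\end{proposition}

\begin{proof}
Each $t\in Q$ is a product $t_\ell t_r$ of two gates of $G$ with $\vars{t_\ell}\subseteq\vars{v_\ell}$ and $\vars{t_r}\subseteq\vars{v_r}$. If all variables of $t$ lie on one side of $v$, take $t$ and $\top$. Otherwise $t$ is an $\wedge$-gate, and we take its children. Both of them mention a variable, so the node that $t$ respects is the lowest node containing $\vars{t}$, which is $v$.

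All these factors are satisfiable, since the members of $Q$ are. Choose an assignment $b$ to $\vars{v_r}$ with $g_r(b)=1$. Substituting $b$ into $\sum_{t\in Q}t_\ell t_r=1$ gives
\[
\sum_{t\in Q:\ t_r(b)=1} t_\ell=1 .
\]
The summands form a $v_\ell$-partition that contains $g_\ell$. The argument for $g_r$ is symmetric.
\end{proof}

\section{From Structured $d$-DNNFs to SDDs}\label{sec3}

We construct an SDD $S_g$ for every gate $g$ that lies in a $v$-partition for some $v$. The output gate of $\D$ is one of them.

\subsection{Idea of the simulation}

A conjunction $g_\ell\wedge g_r$ is a case distinction with only one case listed. Proposition~\ref{prop:slice} supplies the missing cases, and we give them the sub $\bot$. A disjunction is a sum of members of a partition by Proposition~\ref{prop:refine}, so these members can serve as primes, with constant subs. Such primes may use all variables below $v$, and so they need a vtree node that has the whole of $v$ on its left.

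We therefore pass from $T$ to a larger vtree $T'$. Directly above every inner node $v$ we insert a node $v'$, whose left child is $v$ and whose right child is a leaf with a new auxiliary variable. For a leaf $v$ we put $v'=v$. The children of an inner node $v$ of $T$ thus become $v_\ell'$ and $v_r'$ in $T'$.

\subsection{The construction}

\begin{simulation}\label{sim}
Put $S_\top=\top$ and visit the nodes of $T$, children before parents. At the node $v$, treat every gate $g$ that lies in some $v$-partition $P$ and for which $S_g$ is not yet defined. Take the $\vee$-gates last.
\begin{enumerate}
\item If $v$ is a leaf with variable $x$, then $g$ computes $\top$, $x$ or $\overline x$. Let $S_g$ be an input gate with this label.

\item If $v$ is an inner node and $g$ is not an $\vee$-gate, apply Proposition~\ref{prop:refine} to $P$ and then Proposition~\ref{prop:slice}. This gives $g=g_\ell\wedge g_r$ and a $v_\ell$-partition $L$ containing $g_\ell$. Put
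\begin{equation}\label{eq:and}
S_g=(S_{g_\ell}\wedge S_{g_r})\ \vee\bigvee_{h\in L\setminus\{g_\ell\}}(S_h\wedge\bot).
\end{equation}

\item If $v$ is an inner node and $g$ is an $\vee$-gate, apply Proposition~\ref{prop:refine} to $P$. This gives a $v$-partition $Q$ without $\vee$-gates and a subset $A\subseteq Q$ with sum $g$. Put
\begin{equation}\label{eq:or}
S_g=\bigvee_{h\in A}(S_h\wedge\top)\ \vee\bigvee_{h\in Q\setminus A}(S_h\wedge\bot).
\end{equation}
\end{enumerate}
In each formula the disjunction is a single gate. Subcircuits are shared, and each of the gates $S_h\wedge\top$ and $S_h\wedge\bot$ is created at most once. The result $S$ is the circuit $S_g$ for the output gate $g$ of $\D$.
\end{simulation}

The circuits on the right-hand sides exist when they are needed. In \eqref{eq:and} they belong to members of partitions at the children of $v$. In \eqref{eq:or} they belong to members of a $v$-partition that are not $\vee$-gates.

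\subsection{Size and correctness}

\begin{lemma}\label{lem:size}
$S$ has at most $4N+5$ gates and $\mathcal{O}(N^2)$ wires.
\end{lemma}

\begin{proof}
Besides the constant $\bot$, there are at most four gates for each of the at most $N+1$ members $g$ of $G$: the output of $S_g$, the conjunction $S_{g_\ell}\wedge S_{g_r}$, and the gates $S_g\wedge\top$ and $S_g\wedge\bot$. Each $\wedge$-gate has two children and each $\vee$-gate has at most $|G|$.
\end{proof}

\begin{lemma}\label{lem:correct}
If $g$ lies in a $v$-partition, then $S_g$ is an SDD for $g$ that respects $T'_{v'}$. If $g$ is not an $\vee$-gate, then $S_g$ even respects $T'_v$.
\end{lemma}

\begin{proof}
We use induction on $v$, taking the $\vee$-gates last. The claim is clear for the gate $\top$. Suppose that $g$ was treated at an earlier node $w$. Then $\vars{w}$ and $\vars{v}$ both contain the nonempty set $\vars{g}$, so $w$ lies strictly below $v$. The claim follows by induction, because $T'_{w'}$ is a subtree of $T'_v$.

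Now suppose that $g$ is treated at $v$. Rule~1 is immediate. In \eqref{eq:and}, by induction, the primes are SDDs respecting $T'_{v_\ell'}$ that compute the partition $L$, and the subs are SDDs respecting $T'_{v_r'}$. So $S_g$ is an SDD respecting $T'_v$, and it computes $g_\ell\wedge g_r=g$. In \eqref{eq:or} the primes come from gates other than $\vee$-gates. Hence they are SDDs respecting $T'_v$, the left subtree of $v'$, and they compute the partition $Q$. The subs are constants. So $S_g$ is an SDD respecting $T'_{v'}$, and it computes $\sum_{h\in A}h=g$.
\end{proof}

\begin{theorem}\label{thm}
Let $\D$ and $\Dbar$ be $d$-DNNFs for $f$ and $\overline f$ that respect the same vtree $T$, and let $N=|\D|+|\Dbar|$. Then $f$ has an SDD respecting $T'$ with at most $4N+5$ gates and $\mathcal{O}(N^2)$ wires. In particular, $f$ has an SDD of size $\mathcal{O}((|\D|+|\Dbar|)^2)$.
\end{theorem}

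\begin{proof}
For non-constant $f$, the output gates of $\D$ and $\Dbar$ form a $v$-partition for the root $v$ of $T$. By Lemma~\ref{lem:correct}, $S$ is an SDD for $f$ that respects $T'$, and Lemma~\ref{lem:size} gives the bounds.
\end{proof}

\section*{Concluding Remarks}

The circuit for $\overline f$ enters the proof only through the identity $f+\overline f=1$ at the root. Every other partition that $S$ needs can be derived from this one by expanding disjunctions and fixing variables.

As in \cite{BF21}, the auxiliary variables occur in the vtree but not in the SDD. There they are omitted at nodes with only two variables. The same can be done here by using the Shannon decomposition in Rule~1 for such nodes, which affects only the constant in Lemma~\ref{lem:size}. Some change of the vtree is unavoidable in general \cite[Section~3]{BF21}. We have not addressed the question from \cite{BF21} of whether a construction without any auxiliary variables exists.

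\end{document}
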